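\documentclass[journal,12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newcommand{\E}{\operatorname{\mathbb E}}
\renewcommand{\Pr}{\operatorname{\mathbb P}}
\newcommand{\sP}{\mathsf P}
\newcommand{\sQ}{\mathsf Q}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}

\title{Privacy Amplification by Shuffling for Interactive Protocols With Arbitrary Local Receiver Operating Characteristic Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A local privacy guarantee is an upper bound on the receiver operating characteristic (ROC) curve for testing between two values of one user's record. Shuffling the users is known to strengthen such a guarantee, but sharp general bounds have required bounded likelihood ratios and one message per user. A bound is derived here for an arbitrary local ROC curve and for fully interactive protocols, in which $n$ users are shuffled once and then questioned repeatedly in any adaptive order. The bound is computed from a sum of $n$ independent scalar random variables whose distribution is read from the slope of the curve. For every curve, every $n$ and every $\epsilon$, the resulting $(\epsilon,\delta)$ guarantee is optimal up to a factor of two in $\epsilon$ and a factor of $1+e^{\epsilon/2}$ in $\delta$. For $(\epsilon_0,\delta_0)$ local privacy, the additive term of order $n\delta_0$ in earlier bounds is reduced to $\delta_0$, which cannot be improved. For noisy stochastic gradient descent with one shuffle reused over many epochs, a dimension-free upper bound is obtained, and its ratio to the known lower bound tends to one as the number of batches grows.
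\end{abstract}

\section{Introduction}

Consider $n$ users, each of whom holds a record and answers questions about it through a randomized mechanism. Deciding between two values of one record is a binary hypothesis testing problem (BHT). The mechanism is called $f$-private if every test with probability of false alarm $p$ has probability of detection at most $f(p)$ \cite{DRS}. Pure, approximate and Gaussian local differential privacy correspond to particular choices of the receiver operating characteristic (ROC) curve $f$. If the users are known to the analyst only by randomly assigned pseudonyms, the BHT becomes harder. This effect is called privacy amplification by shuffling \cite{EFMRTT,CSUZZ}.

The problem addressed here is to determine how much harder, as a function of $f$ and $n$. No restriction is placed on $f$, on the records of the other users, or on the order of the questions. In particular, the analyst may return to the same pseudonym many times. Such full interaction can be exponentially more powerful than questioning each user once \cite{JMR}.

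A concrete instance is noisy stochastic gradient descent (SGD) in which the training set is shuffled once and the same batches are used in every epoch. The position of a batch acts as a pseudonym. The Gaussian noise makes the likelihood ratios unbounded, and each gradient query depends on all earlier answers. Chua et al.\ \cite{Chua1,Chua2} proved lower bounds on the privacy loss of shuffled SGD, and \cite{Chua2} poses a tight nonvacuous upper bound as an open problem.

Most earlier work concerns pure local privacy with one message per user. The privacy blanket of Balle et al.\ \cite{BBGN} and the clones of Feldman, McMillan and Talwar \cite{FMT21,FMT23} both extract a component that is common to the output distributions of all users. Su, Cheng and Wang \cite{SCW} show that the blanket is the best decomposition of this kind for a given randomizer. Beyond pure privacy we know of two main approaches. The first approximates an $(\epsilon_0,\delta_0)$-private randomizer by a purely private one, which adds a term of order $n\delta_0$ to $\delta$ \cite{FMT21}. The second, due to Takagi and Liew \cite{TL}, analyzes the blanket of one fixed randomizer as $n\to\infty$. A common component cannot give a bound in terms of $f$ alone. For example, when Gaussian noise is added to a vector in the unit ball, $f$ does not depend on the dimension, while the mass of the blanket tends to zero as the dimension grows. Sharp results are available for random allocation, the special case in which the other users all hold a null record \cite{FS,vDE}. We have not found a general amplification result for fully interactive protocols.

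Our starting point is the work of Hajek and Kang \cite{HK} on estimating ROC curves. They identify an ROC curve with the distribution $F_0$ of a likelihood ratio, and they use the relation $dF_1(r)=r\,dF_0(r)$ to let a sample drawn under one hypothesis stand in for a sample drawn under the other. The samples can then be pooled and their labels ignored, and the resulting curves can be compared through their Legendre transforms. A shuffler also discards labels. We attach to each user two surrogate likelihood ratios whose distributions are read from $f$. Weighting by them lets any user stand in for the user under attack, so no common component is needed.

Several other ingredients are borrowed. The expression of a privacy bound as the expected positive part of a sum comes from \cite{BBGN,SCW}. The simulation of an interactive mechanism from a single sample is due to Lyu \cite{Lyu} and Vadhan and Zhang \cite{VZ}, and rests on Blackwell's theorem \cite{Blackwell}. The weights with which we exchange two users are modeled on the multiple-try Metropolis rule \cite{LLW}, and the use of randomized likelihood ratios in such weights is the pseudo-marginal idea \cite{AR}.

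The results we believe to be new are the bound for arbitrary $f$ and full interaction (Propositions~\ref{prop:main} and \ref{prop:three}), its optimality within a factor of two for every $f$ (Proposition~\ref{prop:opt}), the removal of the factor $n$ for approximate local privacy (Corollary~\ref{cor:approx}), and the asymptotically exact bound for SGD with a reused shuffle (Proposition~\ref{prop:sgd}). The exact worst case for finite $n$ is not determined.

Section~\ref{sec:prelim} sets up the model. Section~\ref{sec:bound} states the bound, and Section~\ref{sec:accuracy} compares it with lower bounds. The two applications are in Section~\ref{sec:apps}, and Section~\ref{sec:concl} lists some remaining questions. All proofs are deferred to the appendices.

\section{Preliminaries About ROC Curves and Shuffled Protocols}
\label{sec:prelim}

\subsection{ROC curves and their Legendre transforms}

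An \emph{ROC curve} is a continuous, concave, nondecreasing function $f:[0,1]\to[0,1]$ with $f(1)=1$. It satisfies $f(p)\ge p$. Let $f^{-1}(x)=\min\{p:f(p)\ge x\}$. The curve is \emph{symmetric} if $f^{-1}(x)=1-f(1-x)$ for all $x$, which means that it is unchanged when the hypotheses are swapped. A privacy guarantee applies to both orderings of two records, so it can be taken to be symmetric \cite{DRS}. Throughout, $f$ is a symmetric ROC curve, $U$ is uniform on $(0,1)$, and $z_+=\max\{z,0\}$.

For a BHT with ROC curve $f$, the likelihood ratio under $H_0$ is distributed as $\Lambda=f'(U)$, and $f(0)$ is the probability under $H_1$ that the ratio is infinite \cite{HK}. The Legendre transform of $f$ is
\begin{align*}
f^*(\gamma)=\max_{p}\{f(p)-\gamma p\}=f(0)+\E(\Lambda-\gamma)_+,\qquad \gamma\ge0,
\end{align*}
and $u_\gamma=\Pr\{\Lambda>\gamma\}$ is the smallest maximizer. The curve is recovered by $f(p)=\inf_{\gamma>0}\{f^*(\gamma)+\gamma p\}$.

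For distributions $\sP$ and $\sQ$, the Legendre transform of their ROC curve is
\begin{align*}
D_\gamma(\sP\|\sQ)=\sup_E\{\sP(E)-\gamma\sQ(E)\}.
\end{align*}
Taking complements gives
\begin{align}
D_\gamma(\sQ\|\sP)=1-\gamma+\gamma D_{1/\gamma}(\sP\|\sQ).\label{eq:reverse}
\end{align}
An algorithm is $(\epsilon,\delta)$-differentially private if $D_{e^\epsilon}\le\delta$ for its output distributions on every ordered pair of neighboring inputs.

\subsection{Interactive local mechanisms}

Fix finite sets of questions and answers and an integer $K\ge1$. None of the bounds depends on the sizes of these sets. A \emph{history} is a sequence $h=(q_1,y_1,\dots,q_m,y_m)$ of questions and answers with $0\le m\le K$, and it is \emph{complete} if $m=K$. A \emph{responder} is a nonnegative function $a$ on histories such that
\begin{align}
\sum_y a(h,q,y)=a(h)\label{eq:responder}
\end{align}
for every incomplete $h$ and every question $q$. Its \emph{mass} is $a(\emptyset)$. A randomized device with private memory is described by a responder of mass one, where $a(h)$ is the probability of giving the answers in $h$ when asked the questions in $h$.

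A \emph{test} is a set $E$ of complete histories that are all consistent with one deterministic rule for choosing each question from the preceding answers. Write $a(E)=\sum_{h\in E}a(h)$. A \emph{local mechanism} assigns a responder $a_x$ of mass one to each record $x$. It is \emph{$f$-private} if $a_x(E)\le f(a_{x'}(E))$ for all records $x,x'$ and all tests $E$. Thus $f$ covers the whole conversation with one user, whatever questions are asked.

\subsection{Shuffled protocols}

The $n\ge2$ users are assigned to $n$ \emph{slots} by a hidden, uniformly random permutation, and they run the mechanism with independent randomness. The analyst repeatedly selects a slot and a question, as any randomized function of everything seen so far, and receives the answer. Each slot is questioned at most $K$ times. The adaptive protocols of \cite{EFMRTT,FMT21} are the case $K=1$, with the question naming the randomizer to be applied.

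One user is the \emph{target}. The responder of the target is $P$ under $H_1$ and $Q$ under $H_0$. The other users have responders $M_1,\dots,M_{n-1}$ under both hypotheses. Let $\sP$ and $\sQ$ be the distributions of the full transcript under $H_1$ and $H_0$.

\section{The Bound on the ROC of a Shuffled Protocol}
\label{sec:bound}

\subsection{Description of the bound}

For $\gamma>0$ let
\begin{align}
Z=\big(f'(U)-\gamma\big)_+-\big(\gamma f'(1-U)-1\big)_+ .\label{eq:Z}
\end{align}
Here and below, a subscripted random variable such as $Z_i$ denotes an independent copy.

\begin{prop}
\label{prop:main}
For every $f$-private mechanism, every analyst, all records, and every $\gamma>0$,
\begin{align}
D_\gamma(\sP\|\sQ)\le B_n(\gamma)\triangleq f(0)+\frac1n\E\Big(\sum_{i=1}^nZ_i\Big)_+ .\label{eq:main}
\end{align}
\end{prop}

\begin{remark}
\begin{enumerate}
\item The bound requires one $n$-fold convolution of a distribution on the real line. It depends on the number of rounds only through $f$.
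\item The ROC curve of the shuffled protocol is at most $\inf_{\gamma>0}\{B_n(\gamma)+\gamma p\}$. Protocols that use independent shuffles can therefore be combined by the composition rules of \cite{DRS}.
\item The form of \eqref{eq:main} is explained by a simple case \cite{BBGN,SCW}. Suppose there is only one question, $K=1$, all $M_j$ equal $M$, and $P,Q\ll M$. Then $\sP-\gamma\sQ$ has density $\frac1n\sum_iG(y_i)$ with respect to $M^{\otimes n}$, where $G=(P-\gamma Q)/M$. Hence
\begin{align}
D_\gamma(\sP\|\sQ)=\frac1n\E_{M^{\otimes n}}\Big(\sum_{i=1}^nG(y_i)\Big)_+ .\label{eq:homog}
\end{align}
If $P-\gamma Q$ has a part that is singular with respect to $M$, the positive mass of that part is added to the right side. When the $M_j$ differ, the likelihoods are permanents and \eqref{eq:homog} is no longer available.
\end{enumerate}
\end{remark}

\subsection{A version with three ROC curves}

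Sometimes the other users are easier to distinguish from one value of the target's record than from the other. Let $f_0$ and $f_1$ be ROC curves with $f_1\ge f$, and define
\begin{align}
A_+(p)=\max_{0\le x\le f_1(p)}\{x-\gamma f^{-1}(x)\},\qquad
A_-(p)=\max_{0\le x\le f_0(p)}\{\gamma x-f^{-1}(x)\}.\label{eq:A}
\end{align}

\begin{prop}
\label{prop:three}
Suppose that for all tests $E$ and all $j$,
\begin{align}
P(E)\le f(Q(E)),\qquad P(E)\le f_1(M_j(E)),\qquad Q(E)\le f_0(M_j(E)).\label{eq:three}
\end{align}
Let $Z=A_+'(U)-A_-'(1-U)$. Then for every analyst,
\begin{align*}
D_\gamma(\sP\|\sQ)\le A_+(0)+\frac1n\E\Big(\sum_{i=1}^nZ_i\Big)_+ .
\end{align*}
\end{prop}

Proposition~\ref{prop:main} is the case $f_0=f_1=f$. The proof writes $P-\gamma Q$ as a difference $g_+-g_-$ of two responders. Every other user carries surrogate likelihood ratios $r$ and $s$ for $g_+$ and $g_-$, whose distributions do not depend on the user or on the questions. Exchanging the target with another user then cancels part of the positive mass against part of the negative mass. The analyst can influence the dependence between $r$ and $s$, but the cancellation is smallest when they are oppositely ordered, and that case can be computed.

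\section{Accuracy of the Bound}
\label{sec:accuracy}

Let $\delta_n^*(\epsilon)$ be the supremum of $D_{e^\epsilon}(\sP\|\sQ)$ over all $f$-private mechanisms, analysts and records. It is the best guarantee that can be stated in terms of $f$ and $n$. Let $\bar\Lambda=\frac1n\sum_{i=1}^n\Lambda_i$ and
\begin{align*}
\Delta_n(\epsilon)=\max\Big\{f(0)+\E(\bar\Lambda-e^\epsilon)_+,\ \E(1-e^\epsilon\bar\Lambda)_+\Big\}.
\end{align*}
This is the privacy loss of a noninteractive protocol on the data sets $(1,0,\dots,0)$ and $(0,0,\dots,0)$.

\begin{prop}
\label{prop:opt}
\begin{enumerate}
\item For every $f$, $n$ and $\epsilon\ge0$,
\begin{align*}
\Delta_n(\epsilon)\le\delta_n^*(\epsilon)\le B_n(e^\epsilon)\le(1+e^{\epsilon/2})\,\Delta_n(\epsilon/2).
\end{align*}
\item For every $f$ and $n$, $B_n(1)\le(1+u_1)\,\delta_n^*(0)$, and $u_1\le\frac12$.
\item Let $f(p)=\Phi(\Phi^{-1}(p)+\mu)$, where $\Phi$ is the standard Gaussian CDF. For fixed $\mu>0$ and $\epsilon>0$, $B_n(e^\epsilon)/\Delta_n(\epsilon)\to1$ as $n\to\infty$.
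\end{enumerate}
\end{prop}

\begin{remark}
By part 1), up to the stated factors, amplification by shuffling is governed by the concentration of an average of $n$ independent likelihood ratios. Neither interaction nor the choice of the other records can do more harm than that. Part 2) concerns total variation distance. Its factor is close to one when the local guarantee is weak, since for example $u_1\le1/(1+e^{\epsilon_0})$ for $(\epsilon_0,\delta_0)$ privacy.
\end{remark}

\section{Two Applications}
\label{sec:apps}

\subsection{Approximate local privacy}

A mechanism is $(\epsilon_0,\delta_0)$-private if it is $f$-private for
\begin{align*}
f(p)=\min\{1,\ \delta_0+e^{\epsilon_0}p,\ 1-e^{-\epsilon_0}(1-\delta_0-p)\}.
\end{align*}
Assume $\epsilon_0>0$ and $\delta_0<1$, and let $\alpha=(1-\delta_0)/(1+e^{\epsilon_0})$. Let $N_+$ and $N_-$ count two disjoint outcomes, each of probability $\alpha$, in $n$ independent trials.

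\begin{cor}
\label{cor:approx}
Let $0\le\epsilon\le\epsilon_0$ and $\tau=\tanh(\epsilon/2)/\tanh(\epsilon_0/2)$. Every shuffled protocol based on an $(\epsilon_0,\delta_0)$-private mechanism satisfies
\begin{align}
D_{e^\epsilon}(\sP\|\sQ)&\le\delta_0+\frac1n\E\Big((e^{\epsilon_0}-e^\epsilon)N_+-(e^{\epsilon_0+\epsilon}-1)N_-\Big)_+\label{eq:approx}\\
&\le\delta_0+2\exp\left(-\tfrac34\alpha n\tau^2\right).\nonumber
\end{align}
In particular, for $0<\delta<1$ the protocol is $(\epsilon,\delta_0+\delta)$-differentially private if
\begin{align*}
\tanh\frac\epsilon2\ge\tanh\frac{\epsilon_0}2\,\sqrt{\frac{4\ln(2/\delta)}{3\alpha n}} .
\end{align*}
\end{cor}

\begin{remark}
\begin{enumerate}
\item The term $\delta_0$ cannot be reduced, because $\Delta_n(\epsilon)\ge f(0)=\delta_0$.
\item For $n=10^6$, $\epsilon_0=2$ and $\delta_0=10^{-6}$, the corollary gives $(0.02,\,2\times10^{-6})$ privacy. A bound containing the term $n\delta_0$ is vacuous for these values.
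\item For $\delta_0=0$, the right side of \eqref{eq:approx} is the divergence of a pair of distributions introduced in \cite{FMT23}. That paper treats $K=1$, proves the bound for a restricted class of purely private randomizers, and conjectures it for the rest.
\end{enumerate}
\end{remark}

\subsection{Noisy SGD with a reused shuffle}

The model is the persistent shuffling model of \cite{Chua2}. A set of $nb$ records is split uniformly at random into $n$ ordered batches of size $b$, which are used in order in each of $K$ epochs. At step $t$ the algorithm releases
\begin{align*}
y_t=\sum_{x\in\text{current batch}}\psi_t(y_1,\dots,y_{t-1};x)+\mathcal N(0,\sigma^2I_d),
\end{align*}
where the $\psi_t$ are measurable functions with values in the unit ball of $\mathbb R^d$. Under $H_0$ the target's record is replaced by a null record, on which every $\psi_t$ vanishes. Let $\bar D_n(\gamma)$ be the supremum of $D_\gamma(\sP\|\sQ)$ over the records and the functions $\psi_t$. By \eqref{eq:reverse}, the smallest valid $\delta$ for a given $\epsilon$ is
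\begin{align}
\delta_n^{\rm SGD}(\epsilon)=\max\{\bar D_n(e^\epsilon),\ 1-e^\epsilon+e^\epsilon\bar D_n(e^{-\epsilon})\}.\label{eq:sgd}
\end{align}

Let $\mu=\sqrt K/\sigma$, let $X$ be standard Gaussian, and set
\begin{align}
W=e^{2\mu X-2\mu^2}-\gamma e^{\mu X-\mu^2/2},\qquad
V=W_+-\big(\gamma e^{-\mu X-\mu^2/2}-1\big)_+ .\label{eq:WV}
\end{align}
Define $L_n(\gamma)=\frac1n\E(\sum_iW_i)_+$ and $C_n(\gamma)=\frac1n\E(\sum_iV_i)_+$. The quantity $L_n$ is the lower bound of \cite{Chua1,Chua2}.

\begin{prop}
\label{prop:sgd}
The following hold for every batch size $b$ and dimension $d$.
\begin{enumerate}
\item For all $n,K,\sigma$ and $\gamma>0$,
\begin{align*}
L_n(\gamma)\le\bar D_n(\gamma)\le C_n(\gamma)\le L_n(\gamma)+\frac\gamma2\sqrt{e^{\mu^2}/n}.
\end{align*}
\item For fixed $\mu$ and $\gamma=e^\epsilon>1$, as $n\to\infty$,
\begin{align*}
\delta_n^{\rm SGD}(\epsilon)\sim C_n(\gamma)\sim L_n(\gamma)\sim\E\big(W-n(\gamma-1)\big)_+,
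\end{align*}
where $\sim$ means that the ratio tends to one.
\end{enumerate}
\end{prop}

\begin{remark}
The L\'evy distance between ROC curves $g$ and $\tilde g$ equals $\sup_{\gamma\ge0}|g^*(\gamma)-\tilde g^*(\gamma)|/(1+\gamma)$ \cite{HK}. So part 1) determines the worst case ROC curve to within $\frac12\sqrt{e^{\mu^2}/n}$ in that metric.
\end{remark}

\section{Conclusions and future directions}
\label{sec:concl}

The local ROC curve and the number of users suffice to determine the worst case effect of shuffling, up to the factors in Proposition~\ref{prop:opt}. The users' output distributions need not share a component, and the users may be questioned any number of times.

The exact value of $\delta_n^*(\epsilon)$ remains open. The positive and negative parts of $Z$ are extremal for different choices of the other users, and one protocol may be unable to realize both. Another open case is SGD with noise that is correlated across batches, for which the transcript probabilities do not factor over slots.

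\appendices

\section{Simulation of a Responder From One Sample}

The following lemma is a form of the simulation theorem of \cite{Lyu,VZ}. We include a proof because responders of arbitrary mass are needed. It uses Blackwell's theorem for two hypotheses \cite{Blackwell} in this form. Let $(\xi,\eta)$ and $(\xi',\eta')$ be pairs of finite measures with the same respective masses, the second pair on a finite set. If the mass of $(\xi'-c\eta')_+$ is at most the mass of $(\xi-c\eta)_+$ for every $c\ge0$, then one Markov kernel maps $\xi$ to $\xi'$ and $\eta$ to $\eta'$. This follows from the statement for probability measures by normalizing, and it is trivial if a mass is zero.

\begin{lemma}
\label{lem:sim}
Let $A:[0,1]\to[0,\infty)$ be continuous, concave and nondecreasing. Let $a$ and $b$ be responders of masses $A(1)$ and $1$ such that $a(E)\le A(b(E))$ for all tests $E$. Then there are responders $\rho_*$ and $\rho_u$, $0<u<1$, of mass one and measurable in $u$, such that
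\begin{align*}
b=\int_0^1\rho_u\,du,\qquad a=A(0)\rho_*+\int_0^1A'(u)\rho_u\,du .
\end{align*}
\end{lemma}

\begin{IEEEproof}
For a history $h$, consider the points $(b(E),a(E))$, where $E$ ranges over the tests whose elements extend $h$. By \eqref{eq:responder} they lie in $[0,b(h)]\times[0,a(h)]$ and include $(0,0)$ and $(b(h),a(h))$. The upper boundary of their convex hull is a polygonal path between these two corners. Let $\eta_h$ and $\xi_h$ be the measures on its edges given by the horizontal and vertical displacements, with one edge of length zero if the corners coincide. Their masses are $b(h)$ and $a(h)$. For $c\ge0$ the mass of $(\xi_h-c\eta_h)_+$ is
\begin{align*}
T_h(c)=\max_E\{a(E)-c\,b(E)\}.
\end{align*}

Fix an incomplete $h$ and a question $q$. A union of tests extending $(h,q,y)$, one for each $y$, is a test extending $h$. Hence $\sum_yT_{(h,q,y)}\le T_h$. By Blackwell's theorem, some kernel maps $(\xi_h,\eta_h)$ to the disjoint union over $y$ of the pairs $(\xi_{(h,q,y)},\eta_{(h,q,y)})$. Also,
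\begin{align*}
T_\emptyset(c)\le\max_p\{A(p)-cp\}=A(0)+\int_0^1(A'(u)-c)_+du .
\end{align*}
So some initial kernel maps the pair $(A(0)\delta_*+A'(u)\,du,\ du)$ on $\{*\}\cup(0,1)$ to $(\xi_\emptyset,\eta_\emptyset)$.

For $u\in\{*\}\cup(0,1)$, let $\rho_u$ describe the following device. It applies the initial kernel to $u$. On each question it applies the corresponding kernel to its state, and answers with the index $y$ of the component in which it lands. By induction, if $u$ is drawn from $du$, the measure of the state on reaching $h$ is $\eta_h$, which has mass $b(h)$. The other initial measure gives $\xi_h$, which has mass $a(h)$.
\end{IEEEproof}

\section{Proofs for Section~\ref{sec:bound} -- the Bound}

\subsection{Properties of $A_+$ and $A_-$}

\begin{lemma}
\label{lem:A}
The functions $A_\pm$ are nonnegative, continuous, concave and nondecreasing. Moreover:
\begin{enumerate}
\item $A_+(1)=f^*(\gamma)$ and $A_-(1)=f^*(\gamma)+\gamma-1$.
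\item $A_+'(U)\,A_-'(1-U)=0$ almost surely.
\item If $f_1=f$, then $A_+(0)=f(0)$ and $A_+'=(f'-\gamma)_+$. If $f_0=f$, then $A_-(0)=\gamma f(0)$ and $A_-'=(\gamma f'-1)_+$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
The functions maximized in \eqref{eq:A} are continuous and concave and vanish at zero. Their running maxima are therefore nonnegative, continuous, concave and nondecreasing, and composition with an ROC curve preserves these properties.

We have $x\le f(p)$ if and only if $f^{-1}(x)\le p$. So for $f_1=f$ and $f_0=f$, respectively,
\begin{align}
A_+(p)=\max_{p'\le p}\{f(p')-\gamma p'\},\qquad A_-(p)=\max_{p'\le p}\{\gamma f(p')-p'\},\label{eq:Aalt}
\end{align}
which gives 3). The value $A_+(1)$ does not depend on $f_1$, so it equals $f^*(\gamma)$, and it is attained in \eqref{eq:A} at $x=f(u_\gamma)$. By symmetry, $\gamma x-f^{-1}(x)=\gamma-1+f(1-x)-\gamma(1-x)$. Its maximum is $\gamma-1+f^*(\gamma)$, attained at $x=1-u_\gamma$. This gives 1).

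Finally, $f_1(u_\gamma)\ge f(u_\gamma)$ and $f_0(1-u_\gamma)\ge1-u_\gamma$. Hence $A_+$ is constant on $[u_\gamma,1]$ and $A_-$ is constant on $[1-u_\gamma,1]$, which gives 2).
\end{IEEEproof}

Two consequences are used later. Comparing part 1) with \eqref{eq:Aalt} gives the first relation in
\begin{align}
\gamma f^*(1/\gamma)=f^*(\gamma)+\gamma-1,\qquad u_1+f(u_1)\le1 .\label{eq:sym}
\end{align}
For the second, $x=1-u_1$ maximizes $x-f^{-1}(x)$. So $p=f^{-1}(1-u_1)=1-f(u_1)$ maximizes $f(p)-p$, whose smallest maximizer is $u_1$.

\subsection{The surrogate likelihood ratios}

\begin{lemma}
\label{lem:split}
Under \eqref{eq:three} there are responders $g_+$ and $g_-$, of masses $A_+(1)$ and $A_-(1)$, such that $P-\gamma Q=g_+-g_-$ and $g_\pm(E)\le A_\pm(M_j(E))$ for all tests $E$ and all $j$.
\end{lemma}

\begin{IEEEproof}
Apply Lemma~\ref{lem:sim} with $(a,b,A)=(P,Q,f)$ and let
\begin{align*}
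g_+=f(0)\rho_*+\int_0^{u_\gamma}(f'(u)-\gamma)\rho_u\,du,\qquad
g_-=\int_{u_\gamma}^1(\gamma-f'(u))\rho_u\,du .
\end{align*}
These are responders with difference $P-\gamma Q$. They have the stated masses by Lemma~\ref{lem:A}.

Fix $E$ and $j$. Let $x=f(0)\rho_*(E)+\int_0^{u_\gamma}f'(u)\rho_u(E)\,du$ and $p=\int_0^{u_\gamma}\rho_u(E)\,du$. Since $f'$ is nonincreasing and $0\le\rho_u(E)\le1$, we have $x\le f(p)$. Also $x\le P(E)\le f_1(M_j(E))$. Thus
\begin{align*}
g_+(E)=x-\gamma p\le x-\gamma f^{-1}(x)\le A_+(M_j(E)).
\end{align*}
Next let $x=\int_{u_\gamma}^1\rho_u(E)\,du$, so that $x\le Q(E)\le f_0(M_j(E))$. The same monotonicity gives
\begin{align*}
\int_{u_\gamma}^1f'(u)\rho_u(E)\,du\ge\int_{1-x}^1f'(u)\,du=f^{-1}(x).
\end{align*}
Thus $g_-(E)\le\gamma x-f^{-1}(x)\le A_-(M_j(E))$.
\end{IEEEproof}

Given measures $\nu^+$ and $\nu^-$ on $[0,\infty)$ with the same mass $m$, their \emph{opposite coupling} pairs the quantiles of one, in increasing order, with the quantiles of the other, in decreasing order. It gives each quadrant $\{r<c,\ s<c'\}$ the measure $(\nu^+[0,c)+\nu^-[0,c')-m)_+$. By inclusion--exclusion, no measure with the same marginals gives the quadrant less.

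\begin{lemma}
\label{lem:kappa}
For each $j$ and each history $h$ there is a measure $\kappa_j(h)$ on pairs $(r,s)\in[0,\infty)^2$ with the following properties.
\begin{enumerate}
\item Its mass is $M_j(h)$, and $\int r\,d\kappa_j(h)\le g_+(h)$ and $\int s\,d\kappa_j(h)\le g_-(h)$.
\item It is the opposite coupling of its marginals. If $h$ is incomplete, then for every $q$ the measure $\sum_y\kappa_j(h,q,y)$ has the same marginals.
\item $\kappa_j(\emptyset)$ is the distribution of $(A_+'(U),A_-'(1-U))$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
By Lemma~\ref{lem:split}, Lemma~\ref{lem:sim} applies with $(a,b,A)=(g_\pm,M_j,A_\pm)$ and gives responders $\rho^\pm_{j,u}$. Let $\nu_j^\pm(h)$ be the image of the measure $\rho^\pm_{j,u}(h)\,du$ under $u\mapsto A_\pm'(u)$. Its mass is $M_j(h)$ and its first moment is at most $g_\pm(h)$. By \eqref{eq:responder}, $\sum_y\nu_j^\pm(h,q,y)=\nu_j^\pm(h)$. Let $\kappa_j(h)$ be the opposite coupling of $\nu_j^+(h)$ and $\nu_j^-(h)$. Then 1) and 2) hold. Property 3) holds because $\rho^\pm_{j,u}(\emptyset)=1$ and the functions $A_\pm'$ are nonincreasing.
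\end{IEEEproof}

\subsection{Proof of Propositions~\ref{prop:main} and \ref{prop:three}}

\begin{IEEEproof}
By part 3) of Lemma~\ref{lem:A}, it suffices to prove Proposition~\ref{prop:three}. By conditioning on the analyst's random choices, we may assume the analyst is deterministic. Further questions cannot decrease $D_\gamma$, so we may also assume that each slot is questioned exactly $K$ times.

For a full or partial transcript $\omega$, let $h_v=h_v(\omega)$ be the history of slot $v$. If the slots hold responders $a_1,\dots,a_n$ of mass one, the probability of $\omega$ is $\prod_va_v(h_v)$. For responders of any mass, summing over the answers from last to first shows that the sum of this product over full transcripts is $\prod_va_v(\emptyset)$.

Let $\mathcal L_i$ be the set of bijections from $[n]\setminus\{i\}$ to $[n-1]$, and define
\begin{align*}
G_\pm(\omega)=\sum_{i=1}^ng_\pm(h_i)\,\frac1{(n-1)!}\sum_{\ell\in\mathcal L_i}\ \prod_{v\ne i}M_{\ell_v}(h_v).
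\end{align*}
Then, with $\omega$ ranging over full transcripts,
\begin{align}
n(\sP-\gamma\sQ)=G_+-G_-,\qquad \sum_\omega G_+(\omega)=nA_+(1).\label{eq:G}
\end{align}

\emph{Step 1: a common lower bound for $G_+$ and $G_-$.} For $i\ne k$ let $\mathcal L_{ik}$ be the set of surjections $\ell:[n]\to[n-1]$ with $\ell_i=\ell_k$. Deleting coordinate $i$ maps $\mathcal L_{ik}$ bijectively to $\mathcal L_i$, and deleting coordinate $k$ maps it bijectively to $\mathcal L_k$. Given pairs $(r_v,s_v)$ for $v\in[n]$, let $R_{-k}=\sum_{v\ne k}r_v$, $S_{-i}=\sum_{v\ne i}s_v$, and
\begin{align*}
w_{ik}=\frac{r_is_k}{\max\{R_{-k},S_{-i}\}},
\end{align*}
where a fraction with numerator zero is taken to be zero. For full or partial transcripts define
\begin{align*}
J(\omega)=\frac1{(n-1)!}\sum_{i\ne k}\ \sum_{\ell\in\mathcal L_{ik}}\int w_{ik}\ d\Big(\bigotimes_{v=1}^n\kappa_{\ell_v}(h_v)\Big).
\end{align*}
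We have $w_{ik}\le r_i\cdot s_k/S_{-i}$, and the second factor does not involve slot $i$. Integrating over slot $i$ with part 1) of Lemma~\ref{lem:kappa} gives
\begin{align*}
J(\omega)\le\sum_ig_+(h_i)\,\frac1{(n-1)!}\sum_{\ell\in\mathcal L_i}\int\sum_{k\ne i}\frac{s_k}{S_{-i}}\ d\Big(\bigotimes_{v\ne i}\kappa_{\ell_v}(h_v)\Big)\le G_+(\omega).
\end{align*}
The last step holds because the integrand is at most one and $\kappa_j(h)$ has mass $M_j(h)$. In the same way, $w_{ik}\le s_k\cdot r_i/R_{-k}$ gives $J\le G_-$. Therefore $(G_+-G_-)_+\le G_+-J$, and by \eqref{eq:G},
\begin{align}
nD_\gamma(\sP\|\sQ)\le nA_+(1)-\sum_\omega J(\omega).\label{eq:step1}
\end{align}

\emph{Step 2: a question cannot decrease the total of $J$.} Suppose that after a partial transcript $\omega$ the analyst sends question $q$ to slot $v$. Summing $J$ over the possible answers replaces the factor $\kappa_{\ell_v}(h_v)$ in each integral by $\sum_y\kappa_{\ell_v}(h_v,q,y)$, which has the same marginals. We claim that no integral decreases.

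Fix $i$, $k$, $\ell$ and the variables of all slots other than $v$. If $v=i$, then $w_{ik}$ does not depend on $s_v$. If $v=k$, it does not depend on $r_v$. In either case the integral over slot $v$ is unchanged. Otherwise we may assume $r_is_k>0$. Then for constants $c,c'>0$,
\begin{align*}
w_{ik}=r_is_k\min\Big\{\frac1{c+r_v},\frac1{c'+s_v}\Big\}
=r_is_k\int_0^\infty I_{\{r_v<1/z-c,\ s_v<1/z-c'\}}\,dz .
\end{align*}
The opposite coupling minimizes the measure of each of these quadrants, and the claim follows from Tonelli's theorem. By induction over the tree of transcripts, $\sum_\omega J(\omega)\ge J(\emptyset)$.

\emph{Step 3: the value of $J(\emptyset)$.} For the empty transcript, the pairs $(r_v,s_v)$ are independent copies of $(A_+'(U),A_-'(1-U))$, whatever $\ell$ is. By Lemma~\ref{lem:A}, $r_vs_v=0$ for all $v$. Let $R=\sum_vr_v$ and $S=\sum_vs_v$. If $r_is_k>0$, then $r_k=s_i=0$, so $R_{-k}=R$ and $S_{-i}=S$. Hence
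\begin{align*}
J(\emptyset)=\E\frac{RS}{\max\{R,S\}}=\E\min\{R,S\}=\E R-\E(R-S)_+ .
\end{align*}
Now $\E R=n(A_+(1)-A_+(0))$, and $R-S$ is distributed as $\sum_iZ_i$. Substituting in \eqref{eq:step1} completes the proof.
\end{IEEEproof}

\section{Proofs for Section~\ref{sec:accuracy} -- Accuracy}

\subsection{A lemma on sums with lognormal tails}

The following is an instance of the classical principle that a large deviation of a heavy-tailed sum is caused by one summand.

\begin{lemma}
\label{lem:jump}
Let $Y$ have finite variance and mean $-m<0$, and let $\bar F(x)=\Pr\{Y>x\}$. Suppose that for some $\beta>0$, as $x\to\infty$,
\begin{align}
-\ln\bar F(x)\sim\frac{(\ln x)^2}{2\beta^2},\qquad \frac d{dx}\ln\bar F(x)=O\Big(\frac{\ln x}x\Big).\label{eq:tail}
\end{align}
Then $\frac1n\E(\sum_{i=1}^nY_i)_+\sim\E(Y-nm)_+$ as $n\to\infty$.
\end{lemma}

\begin{IEEEproof}
Let $\tilde Y_i=Y_i+m$. It suffices to show that $\Pr\{\sum_i\tilde Y_i>x\}\sim n\bar F(x)$ uniformly over $x\ge nm$, because the lemma then follows by integrating over $x$. Let $z=x^{7/8}$ and $c=x^{3/4}$. By \eqref{eq:tail}, $\Pr\{\tilde Y_1>x\pm z\}\sim\bar F(x)$ and $n\bar F(x)\to0$.

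For the lower bound, consider the $n$ events $\{\tilde Y_i>x+z,\ \sum_{k\ne i}\tilde Y_k\ge-z\}$. By Chebyshev's inequality, each has probability $(1+o(1))\bar F(x)$. Any two intersect with probability $O(\bar F(x)^2)$. So their union has probability $(1+o(1))n\bar F(x)$.

For the upper bound, suppose the sum exceeds $x$. Then some summand exceeds $x-z$, or two summands exceed $c$, or $\sum_i\min\{\tilde Y_i,c\}>z$. The first event has probability at most $(1+o(1))n\bar F(x)$. Since $n\le x/m$, the second has probability at most
\begin{align*}
n^2\bar F(c-m)^2=\exp\Big(-\big(\tfrac98+o(1)\big)\frac{(\ln x)^2}{2\beta^2}\Big)=o(\bar F(x)).
\end{align*}
In the third event the summands are at most $c$, have nonpositive mean, and have second moment at most $\operatorname{Var}Y$. By the one-sided Bernstein inequality \cite{BLM}, its probability is at most
\begin{align*}
\exp\Big(-\frac{z^2}{2(n\operatorname{Var}Y+cz/3)}\Big)=\exp(-\Omega(x^{1/8}))=o(\bar F(x)).
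\end{align*}
\end{IEEEproof}

Condition \eqref{eq:tail} holds whenever $\bar F(x)=1-\Phi(\zeta(x))$ for large $x$, with $\zeta(x)\sim(\ln x)/\beta$ and $\zeta'(x)=O(1/x)$. This is because the Gaussian hazard rate at $\zeta$ is $O(\zeta)$. In particular, it holds with $\beta=\mu$ if $Y_+$ is distributed as $(e^{\mu X-\mu^2/2}-\gamma)_+$, and with $\beta=2\mu$ if $Y_+$ is distributed as $W_+$ in \eqref{eq:WV}.

\subsection{Proof of Proposition~\ref{prop:opt}}

\begin{IEEEproof}
The lower bounds use mechanisms with one question whose answers include a real number $u$. Reporting only the cell of $u$ in a finite partition preserves $f$-privacy. As the partition is refined, the likelihood ratios in \eqref{eq:homog} converge in $L^1$. So these mechanisms give lower bounds on $\delta_n^*$.

(Proof of 1) For record $0$ let the answer be uniform on $(0,1)$. For record $1$ let it have density $f'$ and equal an extra symbol with probability $f(0)$. This pair has ROC curve $f$ in both orders, by symmetry. Give all other users record $0$. Applying \eqref{eq:homog} to the two orderings of the target's records gives $\Delta_n\le\delta_n^*$. The second inequality is Proposition~\ref{prop:main}.

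For the third, let $\gamma=e^\epsilon$, $\Lambda=f'(U)$, $\Lambda'=f'(1-U)$ and $Y=\Lambda-\gamma\Lambda'$. By Lemma~\ref{lem:A}, $\E Z=(1-\gamma)(1-f(0))=\E Y$. Fix $c\ge0$. Up to a null set, the event $\{\Lambda>\gamma+c\}$ has the form $\{U<u\}$, and $\E[\Lambda';U<u]=1-f(1-u)\le u$. Therefore
\begin{align*}
\E(Y-c)_+\ge\E[Y-c;\,U<u]\ge\E(\Lambda-\gamma-c)_+=\E(Z-c)_+ .
\end{align*}
The same argument applied to the event $\{\gamma\Lambda'>1+c\}$ gives $\E(-Y-c)_+\ge\E(-Z-c)_+$. Since the means agree, $\E(Z-c)_+\le\E(Y-c)_+$ for all real $c$. Replacing the $Z_i$ by the $Y_i$ one at a time yields
\begin{align*}
B_n(\gamma)&\le f(0)+\E(\bar\Lambda-\gamma\bar\Lambda')_+\\
&\le f(0)+\E(\bar\Lambda-\sqrt\gamma)_++\sqrt\gamma\,\E(1-\sqrt\gamma\,\bar\Lambda')_+\le(1+\sqrt\gamma)\,\Delta_n(\epsilon/2).
\end{align*}

(Proof of 2) By \eqref{eq:sym}, $2u_1\le u_1+f(u_1)\le1$. Let $\theta=1/(1+u_1)$, and consider three records $x\in\{0,1,2\}$. For $i\in\{0,1,2\}$ and $0<u<u_1$, let the answer $(i,u)$ have density $\theta f'(u)$ if $i=x$ and density $\theta$ otherwise. Let the answer $(x,*)$ have probability $\theta f(0)$. These answers have total probability $\theta(f(u_1)+2u_1)\le1$. The rest is placed on one symbol common to all records.

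For any two distinct records and $c\ge1$, the divergence $D_c$ equals $\theta f^*(c)\le f^*(c)$. By \eqref{eq:reverse} and \eqref{eq:sym}, $D_c\le f^*(c)$ for $0<c<1$ as well. So the mechanism is $f$-private.

Let the target have record $1$ or $0$, and let all others have record $2$. For $\gamma=1$, the variable $G$ in \eqref{eq:homog} is distributed as $\chi Z$, where $\chi$ is an independent Bernoulli variable with mean $\theta$. The positive singular mass is $\theta f(0)$. By Jensen's inequality applied to the $\chi_i$,
\begin{align*}
\delta_n^*(0)\ge\theta f(0)+\frac1n\E\Big(\sum_i\chi_iZ_i\Big)_+\ge\theta B_n(1).
\end{align*}

(Proof of 3) Here $f(0)=0$ and $\Lambda$ is distributed as $e^{\mu X-\mu^2/2}$. The variables $Z$ and $\Lambda-\gamma$ have finite variance, the same positive part, and the same mean $1-\gamma<0$. By Lemma~\ref{lem:jump}, $B_n(\gamma)\sim\E(\bar\Lambda-\gamma)_+$, and $\Delta_n(\epsilon)$ lies between these two quantities.
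\end{IEEEproof}

\section{Proofs for Section~\ref{sec:apps} -- the Applications}

\begin{IEEEproof}[Proof of Corollary~\ref{cor:approx}]
The slope of $f$ is $e^{\epsilon_0}$ on $(0,\alpha)$ and at most $e^{-\epsilon_0}$ on $(\alpha,1)$. So for $\gamma=e^\epsilon$, the variable $Z$ takes the values $e^{\epsilon_0}-\gamma$ and $1-\gamma e^{\epsilon_0}$ with probability $\alpha$ each, and is zero otherwise. This gives \eqref{eq:approx}.

The two values equal $c(1-\tau)$ and $-c(1+\tau)$, where $c=(\gamma+1)(e^{\epsilon_0}-1)/2$. We use exchangeability, the inequality $\alpha(e^{\epsilon_0}-\gamma)\le1$, and the Chernoff bound with parameter $\tau$:
\begin{align*}
\frac1n\E\Big(\sum_iZ_i\Big)_+=\E\Big[Z_1;\sum_iZ_i>0\Big]
&\le\Pr\Big\{\sum_{i\ge2}Z_i/c>\tau-1\Big\}\\
&\le e^{\tau(1-\tau)}\big(1-2\alpha+2\alpha e^{-\tau^2}\cosh\tau\big)^{n-1}.
\end{align*}
For $0\le\tau\le1$ we have $e^{-\tau^2}\cosh\tau\le e^{-\tau^2/2}\le1-\frac38\tau^2$. Since $\alpha\le\frac12$, the last expression is at most $e^{1/4+3/8}\exp(-\frac34\alpha n\tau^2)$, and $e^{5/8}<2$.
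\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition~\ref{prop:sgd}]
(Lower bound) As in \cite{Chua2}, let every $\psi_t$ equal a fixed unit vector on the target's record and its negative on all other records. Take the component along that vector, sum the $K$ outputs of each batch, center, and divide by $\sigma\sqrt K$. The result is $\mathcal N(0,1)$ for a batch without the target. For the target's batch it is $\mathcal N(2\mu,1)$ under $H_1$ and $\mathcal N(\mu,1)$ under $H_0$. By \eqref{eq:homog}, $\bar D_n\ge L_n$.

(Upper bound) Choose a representative of each batch, namely the target in its own batch and a uniformly random member in every other batch. Condition on the list of the sets of nonrepresentatives in the $n$ batches. This list has the same distribution under both hypotheses. Given the list, the assignment of the $n$ representatives to the batches is uniform, because every partition together with a choice of representatives has the same probability. So it suffices to bound $D_\gamma$ conditionally.

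Suppose first that each $y_t$ is used and released only through its cell in a finite partition of $\mathbb R^d$. The conditional process is then a shuffled protocol whose users are the representatives. A question specifies the current function $\psi_t$ and the contribution of the nonrepresentatives, and the answer is the cell of $y_t$.

Changing the representative's record moves the mean of $y_t$ by at most one if either record is null, and by at most two in general. An adaptive composition of $K$ Gaussian mechanisms with sensitivity $\lambda$ and noise level $\sigma$ has ROC curve at most $\Phi(\Phi^{-1}(p)+\lambda\sqrt K/\sigma)$ \cite{DRS}. So \eqref{eq:three} holds with
\begin{align*}
f(p)=f_0(p)=\Phi(\Phi^{-1}(p)+\mu),\qquad f_1=f\circ f .
\end{align*}
Then $A_+$ is the running maximum of $f_1-\gamma f$, and $A_\pm(0)=0$. With $U=\Phi(-X)$ we have $f_1'(U)-\gamma f'(U)=W$, which is positive exactly when $U$ is below a threshold. Hence $A_+'(U)=W_+$. By Lemma~\ref{lem:A}, $A_-'(1-U)=(\gamma e^{-\mu X-\mu^2/2}-1)_+$. Proposition~\ref{prop:three} now gives $D_\gamma\le C_n(\gamma)$.

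For general $\psi_t$, take an increasing sequence of finite partitions that generates the Borel sets. Replace each $\psi_t(\cdot\,;x)$ by its conditional expectation, under a standard Gaussian measure, given the cells of $y_1,\dots,y_{t-1}$. The new functions take values in the unit ball, vanish on the null record, and converge almost everywhere to the original ones. The output densities therefore converge almost everywhere, and so in $L^1$ by Scheff\'e's lemma. If an event $E$ is determined by the cells of one of the partitions, the inequality $\sP(E)-\gamma\sQ(E)\le C_n(\gamma)$ holds for all later approximations, and hence in the limit. Such events form an algebra that generates the Borel sets, so the inequality holds for all events.

(The gap) The variables $V$ and $W$ agree on $\{W>0\}$, and both have mean $1-\gamma$. So they have the same conditional expectation given $W_+$. Let $\Sigma$ be the common conditional expectation of $\sum_iV_i$ and $\sum_iW_i$ given all the $(W_i)_+$. By Jensen's inequality, $\E\Sigma_+\le nL_n(\gamma)$. The variable $\sum_iV_i-\Sigma$ has mean zero and variance at most $n\E[((-V)_+)^2]\le n\gamma^2e^{\mu^2}$. The mean of its positive part is therefore at most $\frac\gamma2\sqrt{ne^{\mu^2}}$. This completes the proof of 1).

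(Proof of 2) The variables $V$ and $W$ have finite variance. Lemma~\ref{lem:jump} with $\beta=2\mu$ gives $C_n(\gamma)\sim L_n(\gamma)\sim\E(W-n(\gamma-1))_+$. It remains to bound the second term in \eqref{eq:sgd}. Let $\tilde V$ be defined by \eqref{eq:WV} with $1/\gamma$ in place of $\gamma$, and let $Y=-\gamma\tilde V$. Then $\E Y=1-\gamma$ and $Y_+=(e^{-\mu X-\mu^2/2}-\gamma)_+$. By part 1) and Lemma~\ref{lem:jump} with $\beta=\mu$, the second term is at most
\begin{align*}
1-\gamma+\gamma C_n(1/\gamma)=\frac1n\E\Big(\sum_iY_i\Big)_+\sim\E\big(Y-n(\gamma-1)\big)_+ .
\end{align*}
By \eqref{eq:tail}, $\Pr\{Y>x\}=o(\Pr\{W>x\})$ as $x\to\infty$. So the second term is negligible compared with the first.
\end{IEEEproof}

\end{document}
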